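\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[A characterization of radial multipliers]{A characterization of the completely bounded radial multipliers on reduced free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

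\begin{abstract}
Haagerup and M\"oller proved that a function $\phi:\mathbb N_0\to\C$ acts as a completely bounded radial multiplier on every reduced free product of C*-algebras or von Neumann algebras, provided that a certain Hankel matrix is of trace class. We determine all completely bounded radial multipliers on every reduced free product other than $\C^2*\C^2$. Exactly four classes of functions occur. We also prove the optimal norm estimate for each number of factors, and characterize the free products for which it is an equality. This answers a question of Haagerup and M\"oller.
\end{abstract}
\maketitle

\section{Introduction}

For $\phi:\mathbb N_0\to\C$ put $d(n)=\phi(n)-\phi(n+1)$ and
\[
h=(d(s+t))_{s,t\ge0},\qquad k=(d(s+t+1))_{s,t\ge0}.
\]
We write $\phi\in\cC$ if $h$ is of trace class. Then so is $k$, and $c=\lim_n\phi(n)$ exists. On a reduced free product of operator algebras, the radial multiplier $M_\phi$ multiplies the reduced words of length $n$ by $\phi(n)$. Improving an estimate of \'E.~Ricard and Q.~Xu \cite{RX}, U.~Haagerup and S.~M\"oller proved in \cite[Theorem 2.2]{HM} that for $\phi\in\cC$
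\begin{equation}\label{eq:HM}
\|M_\phi\|_{cb}\le\|\phi\|_\cC:=\|h\|_1+\|k\|_1+|c|,
\end{equation}
and that $M_\phi$ is normal in the von Neumann algebra setting. In \cite[Remark 2.3]{HM} they asked for which free products \eqref{eq:HM} is an equality for all $\phi$. The estimate was later extended to amalgamated free products of finite von Neumann algebras by M\"oller \cite{Mo} and S.~Deprez \cite{De}.

These results give sufficient conditions only. Necessary and sufficient conditions, with exact norms, are due to Haagerup, T.~Steenstrup and R.~Szwarc for homogeneous trees \cite{HSS}, and to J.~Wysocza\'nski for free products of groups of equal cardinality \cite{Wy}. C.~Houdayer and Ricard obtained the analogue for the Wick word length on free Araki--Woods factors with infinitely many generators \cite{HR}.

In this paper we treat arbitrary algebras and states. We show that for three or more factors the condition $\phi\in\cC$ is also necessary, unless every factor is the group algebra of $\Z_2$. For two factors it is never necessary, and we find the condition which replaces it (Theorem \ref{thm:class}). For $N$ factors we improve \eqref{eq:HM} to
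\[
\|M_\phi\|_{cb}\le\Big\|h+\frac1{N-1}SkS^*\Big\|_1+\frac{N-2}{N-1}\|k\|_1+|c|,
\]
where $S$ is the unilateral shift, and for $2\le N\le\infty$ we determine exactly when equality holds for all $\phi$ (Theorem \ref{thm:norm}).

The main difficulty in the converse is that a general free product need not contain isometries of a fixed positive length, even with operator coefficients. We use instead an operator of length one which is an isometry on an invariant subspace and whose powers decay exponentially modulo that subspace.

The results are stated in Section \ref{sec:main}. Sections \ref{sec:prel} and \ref{sec:tech} prepare the proofs, which are given in Section \ref{sec:proof}. Section \ref{sec:ex} contains examples.

\section{The main results}\label{sec:main}

Throughout, $(\A_i,\omega_i)_{i\in I}$ are unital C*-algebras $\A_i\ne\C$ with states whose GNS-representations are faithful, and $\M_i=\pi_{\omega_i}(\A_i)''$. We assume that $1,2\in I$ and put
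\[
N=|I|\in\{2,3,\dots,\infty\},\qquad\theta=\frac1{N-1}\in[0,1].
\]
Let $\A$ be the reduced free product of the $\A_i$, and $(\M,\omega)$ the von Neumann algebra free product of the $\M_i$. Put $\A(0)=\C1$, and let $\A(n)$ be the span of the reduced words $a_1\cdots a_n$, where $a_l\in\mathring\A_{i_l}=\ker\omega_{i_l}$ and $i_l\ne i_{l+1}$. By \eqref{eq:HM} the sum $\A_0=\sum_n\A(n)$ is direct, so $M_\phi$ is defined on $\A_0$ for every $\phi$. Its completely bounded norm there is denoted $\|M_\phi\|_{cb}$.

\begin{definition}
Let $\cC^{(m)}$ be the set of $\phi$ for which the Hankel matrix $(\phi(s+t)-\phi(s+t+m))_{s,t\ge0}$ is of trace class, and let $\cQ$ be the set of $\phi$ with $\sum_n|d(n)|^2<\infty$. A factor $(\A_i,\omega_i)$ is \emph{Bernoulli} if it is $\C^2$ with the state $(\frac12,\frac12)$.
\end{definition}

\begin{theorem}\label{thm:class}
Exclude the case $N=\dim\A_1=\dim\A_2=2$. Then the set of $\phi$ for which $M_\phi$ is completely bounded is
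\begin{enumerate}
\item $\cC$, if $N\ge3$ and some factor is not Bernoulli;
\item $\cC^{(2)}$, if $N\ge3$ and all factors are Bernoulli;
\item $\cC^{(2)}\cap\cQ$, if $N=2$ and neither factor is Bernoulli;
\item $\cC^{(4)}\cap\cQ$, if $N=2$ and one factor is Bernoulli.
\end{enumerate}
\end{theorem}

Put $\tau(X)=SXS^*$ and $h_\theta=h+\theta\tau(k)$.

\begin{definition}\label{def:z}
Let $\phi\in\cC$ if $N\ge3$, and $\phi\in\cC^{(2)}\cap\cQ$ if $N=2$. Set
\[
\|\phi\|_N=\|h_\theta\|_1+(1-\theta)\|k\|_1+|c|,
\]
where the middle term is omitted for $N=2$ (cf.\ Lemma \ref{lem:classes}). For $\delta>0$ let $z_i(\delta)$ be the largest central projection $z\in\M_i$ such that $\omega_i(x)\ge\delta\|x\|$ for all positive $x\in z\M_i$, and set
\[
m_i(\delta)=1-\omega_i(z_i(\delta)).
\]
\end{definition}

A projection $z$ with this property dominates at most $1/\delta$ mutually orthogonal non-zero projections, so $\dim z\M_i\le\delta^{-2}$. As the property passes to finite suprema, $z_i(\delta)$ exists.

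\begin{theorem}\label{thm:norm}
For every family $(\A_i,\omega_i)_{i\in I}$ and every $\phi$ as in Definition \ref{def:z} we have $\|M_\phi\|_{cb}\le\|\phi\|_N$. Moreover, the following are equivalent.
\begin{enumerate}[(a)]
\item $\|M_\phi\|_{cb}=\|\phi\|_N$ for all such $\phi$.
\item The projection onto the words of length at most one has completely bounded norm $\sqrt{4+\theta^2}+1-\theta$.
\item $\sum_{i\in I}m_i(\delta)=N$ for every $\delta>0$.
\end{enumerate}
In particular, \eqref{eq:HM} is an equality for all $\phi\in\cC$ if and only if $\sum_im_i(\delta)=\infty$ for every $\delta>0$.
\end{theorem}

For finite $N$, condition (c) says that no $\M_i$ has a non-zero finite-dimensional direct summand on which $\omega_i$ is faithful.

\begin{remark}
Part (2) of Theorem \ref{thm:class} is the theorem of \cite{HSS} for a free product of at least three copies of $\Z_2$, and is included to complete the list. For groups of equal cardinality the multipliers and their norms are found in \cite{Wy}. We do not classify the multipliers on $\C^2*\C^2$. That case is of a different nature: for $\Z_2*\Z_2$, whose Cayley graph is $\Z$, the condition is that $\phi(|n|)$ be a Fourier--Stieltjes transform. Theorem \ref{thm:norm} does include it.
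\end{remark}

Both theorems hold equally for von Neumann algebras:

\begin{proposition}\label{prop:normal}
If $\|M_\phi\|_{cb}<\infty$, then $M_\phi$ extends to a normal map on $\M$ with the same completely bounded norm, and the extension is the radial multiplier for the family $(\M_i)$.
\end{proposition}

\begin{proof}
Let $f=\langle\,\cdot\,\xi,\eta\rangle$, where $\xi,\eta$ are Fock space vectors of length at most $L$. Then $f\circ M_\phi=f\circ M_{\phi1_{[0,2L]}}$, and the latter functional is normal by \cite{HM}. Such $f$ span a dense subspace of $\M_*\subset\A^*$, so $M_\phi^*$ preserves $\M_*$. The adjoint of its restriction to $\M_*$ still satisfies the above identities, and hence is the radial multiplier. Kaplansky's density theorem gives the equality of norms.
\end{proof}

\section{Preliminaries}\label{sec:prel}

Let $H_i$ be one or two copies of the GNS-space of $\omega_i$, with cyclic vector $\Omega_i$ in the first copy, and let $\mathring H_i=\Omega_i^\perp$. The algebras act in the usual way \cite{VDN} on
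\[
H=\C\Omega\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne\dots\ne i_n}\mathring H_{i_1}\otimes\dots\otimes\mathring H_{i_n}.
\]
Splitting each tensor at its leftmost letter from a second copy shows that this representation is a multiple of the usual one, so $\A$ and $\M$ are unchanged. In the same way, the free product of a subfamily embeds in $\A$.

Let $P_n$ be the projection onto the tensors of length $n$, and $Q=1-P_0$. Let $p_i$, respectively $q_i$, be the projection onto the tensors whose first, respectively last, letter lies in $\mathring H_i$. We have $H\cong q_i^\perp H\otimes H_i$, and in particular $H_i\subset H$. For $b\in B(H_i)$ we write $b^r=1\otimes b$ in this decomposition. If $b\in\M_i'$, then $b^r\in\M'$. Following \cite{HM}, define completely positive maps on $B(H)$ by
\[
\epsilon(x)=\sum_iq_ixq_i,\qquad\rho(x)=\bigoplus_i\,(q_i^\perp xq_i^\perp)\otimes1_{\mathring H_i},
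\]
where $\rho(x)\Omega=0$. Note that $P_{s+1}\rho(x)P_{t+1}=\rho(P_sxP_t)$.

We use the standard decomposition from \cite{Vo,RX}. An element $a\in\mathring\A_i$ is the sum of $a^+=p_iap_i^\perp$, $a^0=p_iap_i$ and $a^-=p_i^\perp ap_i$. Since the $p_i$ are orthogonal, a reduced word expands as
\begin{equation}\label{eq:wick}
a_1\cdots a_n=\sum_{s=0}^na_1^+\cdots a_s^+a_{s+1}^-\cdots a_n^-+\sum_{s=1}^na_1^+\cdots a_{s-1}^+a_s^0a_{s+1}^-\cdots a_n^-.
\end{equation}
Each term replaces the first $t$ letters of a tensor by $s$ letters and kills shorter tensors. Here $s+t=n$ in the first sum and $s+t=n+1$ in the second.

\begin{lemma}\label{lem:cut}
Let $a\in\A(n)$. Then $P_s(a-\epsilon(a))P_t=0$ unless $s+t=n$, and $P_s(\epsilon(a)-\rho(a))P_t=0$ unless $s+t=n+1$.
\end{lemma}

\begin{proof}
Let $w$ be a term of \eqref{eq:wick} replacing $t$ letters by $s$ letters. On tensors of length greater than $t$ it does not touch the last letter, so $w=\epsilon(w)=\rho(w)$ there. On tensors of length less than $t$ all three vanish. On tensors of length $t$ we have $\rho(w)=0$. Moreover $\epsilon(w)=0$ there for a term of the first sum, since $i_s\neq i_{s+1}$ or $st=0$, and $\epsilon(w)=w$ for a term of the second.
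\end{proof}

Except in Section \ref{sec:converse}, we take one copy of the GNS-space for Bernoulli factors and two copies for all others. Then there are self-adjoint unitaries $U_i\in\M_i'$ with $U_i\Omega_i\perp\Omega_i$, namely $(1,-1)\in\C^2$, respectively the flip of the two copies.

\begin{lemma}\label{lem:move}
For every $L$ there is a unitary in $\M'$ which maps $(P_0+\dots+P_L)H$ into $q_1(Q-P_1)H$. In particular, $x\mapsto q_1xq_1$ is completely isometric on $\M$.
\end{lemma}

\begin{proof}
Take $U_1^rU_2^rU_1^r\cdots$ with $L+2$ factors, and expand it by the mirror image of \eqref{eq:wick}. Only terms with $t\le L$ contribute. These have $s\ge2$, and produce tensors ending in $\mathring H_1$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $h_1=h+\tau(k)$. Then $\phi\in\cC^{(2)}\cap\cQ$ if and only if $h_1$ is of trace class, and $\phi\in\cC^{(4)}\cap\cQ$ if and only if $h_1+\tau(h_1)$ is of trace class. In both cases $\phi$ converges.
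\end{lemma}

\begin{proof}
Both matrices have zeroth row $d$, so we may assume $d\in l^2$. Then all rows and columns of the matrices concerned lie in $l^2$, and finitely many may be discarded. The entries of $h_1$ with $s,t\ge1$ are $\phi(s+t-1)-\phi(s+t+1)$, and those of $h_1+\tau(h_1)$ with $s,t\ge2$ are $\phi(s+t-3)-\phi(s+t+1)$. This gives the equivalences. For $\phi\in\cC^{(m)}$, summing two diagonals gives $\sum_n|\phi(n)-\phi(n+m)|<\infty$. Together with $d(n)\to0$, this implies convergence.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

Matrix entries with a negative index are zero by convention. The first lemma isolates an argument from \cite[Section 4]{HM}.

\begin{lemma}\label{lem:cb}
Let $(\Phi_j)_{j\in\Z}$ be completely positive maps on $B(H)$ of norm at most $\mu$, and let $X$ be of trace class. There is a map $\Phi$ with $\|\Phi\|_{cb}\le\mu\|X\|_1$ and $P_s\Phi(x)P_t=\sum_jX_{s-j,t-j}P_s\Phi_j(x)P_t$.
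\end{lemma}

\begin{proof}
It suffices to treat $X_{st}=\xi(s)\overline{\eta(t)}$. The operators $D_{\xi,j}=\sum_s\xi(s-j)P_s$ satisfy $\sum_jD_{\xi,j}D_{\xi,j}^*=\|\xi\|^21$, so we can take $\Phi(x)=\sum_jD_{\xi,j}\Phi_j(x)D_{\eta,j}^*$.
\end{proof}

\begin{lemma}\label{lem:w}
There are partial isometries $w_j\in\M_i$ with $\sum_jw_j^*w_j=1-z_i(\delta)$ and $\omega_i(w_jw_j^*)<\delta$ for all $j$.
\end{lemma}

\begin{proof}
By Zorn's lemma it suffices to show that a non-zero projection $e\le1-z_i(\delta)$ has a non-zero subprojection equivalent to a projection on which $\omega_i$ is less than $\delta$. If $e$ dominates no minimal projection, it dominates infinitely many orthogonal non-zero projections, and this is clear. Otherwise let $z$ be the central support of a minimal projection below $e$. Then $z\M_i$ is a type I factor which fails the property in Definition \ref{def:z}. By the spectral theorem it contains a non-zero projection, and hence a minimal one, on which $\omega_i$ is less than $\delta$. Finally, all its minimal projections are equivalent.
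\end{proof}

For the rest of this section, $\cN\subset B(\cH)$ is a von Neumann algebra and $(W_z)_{z\in\mathbb T}$ is a unitary representation on $\cH$. An operator $x$ has \emph{degree} $j$ if $W_zxW_z^*=z^jx$. We fix $g\in\cN$ of degree $1$ and a projection $E\in B(\cH)$ such that
\begin{equation}\label{eq:gE}
g\text{ maps }E\cH\text{ isometrically into itself},\qquad\|(1-E)g^m\|\le C\lambda^m
\end{equation}
for some $\lambda<1$ and all $m\geq0$. The letter $C$ denotes constants which may change from line to line.

Put $V=gE$ and $G=g(1-E)$. Then $GV=0$ and $G^r=g(1-E)g^{r-1}$, so the powers $g^m=\sum_{r=0}^mV^{m-r}G^r$ are uniformly bounded. Hence
\begin{equation}\label{eq:gV}
\|g^{l+m}-V^lg^m\|=\|g^l(1-E)g^m\|\le C\lambda^m\qquad(l\ge1).
\end{equation}
A vector $\zeta\in E\cH$ is \emph{admissible} if it is a common eigenvector of the $W_z$ and is orthogonal to $V^l\cH$ for some $l\ge1$.

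The next proof uses Holbrook's renorming technique \cite{Ho} (see also \cite{Ba}). The point here is to make $g$ similar to a contraction \emph{within} $\cN$, although $E$ need not belong to $\cN$.

\begin{lemma}\label{lem:theta}
There are $\Theta_j\in\cN$ of degree $j$, $j\in\Z$, such that
\begin{enumerate}[(i)]
\item $\Theta_jg=\Theta_{j+1}$;
\item $\sum_j(\Theta_j-g\Theta_{j-1})^*(\Theta_j-g\Theta_{j-1})$ is bounded;
\item for admissible $\zeta$, the vectors $\varepsilon_j=\Theta_j\zeta-g^j\zeta$ $(j\ge0)$ and $\varepsilon_j=\Theta_j\zeta$ $(j<0)$ satisfy $\sum_j\|\varepsilon_j\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $E(g^*g-1)E=0$, we have $\|g^{*m}(g^*g-1)g^m\|\le C\lambda^m$. Thus $Y=\lim_mg^{*m}g^m$ exists in norm, $g^*Yg=Y$ and $EYE=E$.

Fix $\sigma\in(\lambda,1)$, and let $Y'\in\cN$ be the strong limit of the decreasing sequence $(\sum_{m=0}^L\sigma^{-2m}g^mg^{*m})^{-1}$. Then
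\[
\langle Y'\xi,\xi\rangle=\inf\Big\{\sum_{m\geq0}\sigma^{2m}\|\xi_m\|^2:\ \xi=\sum_{m\geq0}g^m\xi_m\text{ (finite sum)}\Big\}.
\]
Therefore $Y'\le1$ and $g^*Y'g\le\sigma^2Y'$. By \eqref{eq:gE} and the Cauchy--Schwarz inequality, $\|(1-E)\xi\|^2\le C\langle Y'\xi,\xi\rangle$. Also
\[
\|E\xi\|=\|Y^{1/2}E\xi\|\le\|Y^{1/2}\xi\|+C\|(1-E)\xi\|.
\]
So $Y+Y'$ has an inverse $Z\in\cN$. From $g^*Z^{-1}g\le Z^{-1}$ we get $\|Z^{-1/2}gZ^{1/2}\|\le1$, and hence $\Delta=Z-gZg^*\ge0$. The operators $Y$ and $Z$ have degree $0$.

Put $Y_j=Yg^j$ for $j\ge0$, $Y_j=g^{*|j|}Y$ for $j<0$, and $\Theta_j=ZY_j$. Then $Y_jg=Y_{j+1}$, which gives (i), and $g^*Y_j=Y_{j-1}$. Consequently $\Theta_j-g\Theta_{j-1}=\Delta Y_j$, and (ii) follows by telescoping from
\[
Y_j^*\Delta^2Y_j\le\|\Delta\|\,(Y_j^*ZY_j-Y_{j-1}^*ZY_{j-1}).
\]
For $j\ge0$ we have $\|\Theta_j-g^j\|=\|ZY'g^j\|\le C\sigma^j$. If $\zeta\in E\cH$ is orthogonal to $V^l\cH$, then so is $Y\zeta$, because $EYE=E$. By \eqref{eq:gV}, $\|g^{*m}Y\zeta\|\le C\lambda^m$. This proves (iii).
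\end{proof}

\begin{lemma}\label{lem:trace}
Let $\zeta_0,\dots,\zeta_n$ be admissible, $n\ge0$, and put
\[
A_{st}(x)=\langle xg^t\zeta_0,g^s\zeta_0\rangle,\qquad B_{st}(x)=\sum_{i=1}^n\langle xg^t\zeta_i,g^s\zeta_i\rangle.
\]
Suppose that $(x_R)_{R\ge3}$ is a bounded sequence of operators of degree $0$ in $\cN$, that $x_R\to0$ and $x_R^*\to0$ strongly, and that for every $R$
\[
\lim_m\|V^{*m}x_RV^m\|=0,\qquad A_{jj}(x_R)=\delta_{jR},\quad B_{jj}(x_R)=0\quad(j\ge0).
\]
Then there is a constant $C$ with the following property. If $X,X'$ are matrices with absolutely summable entries and $f=\sum_{s,t}(X_{st}A_{st}+X'_{st}B_{st})$, then
\[
\|X\|_1\le C\|f|_\cN\|+\tfrac14(\|X\|_1+\|X'\|_1).
\]
\end{lemma}

\begin{proof}
For $m\ge1$ put $\Lambda_j=\Theta_j-g^m\Theta_{j-m}=\sum_{t=0}^{m-1}g^t(\Theta_{j-t}-g\Theta_{j-t-1})$. Then $\Lambda_j$ has degree $j$, $\Lambda_jg=\Lambda_{j+1}$, and $\sum_j\Lambda_j^*\Lambda_j$ is bounded. Let
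\[
a_j=\langle x_R\Lambda_j\zeta_0,\Lambda_j\zeta_0\rangle,\qquad b_j=\sum_{i=1}^n\langle x_R\Lambda_j\zeta_i,\Lambda_j\zeta_i\rangle.
\]
We claim that $R$ and $m$ can be chosen such that
\begin{equation}\label{eq:l1}
\sum_{j\in\Z}\big(|a_j-\delta_{jR}|+|b_j|\big)\le\tfrac14.
\end{equation}
For $\zeta=\zeta_i$ we have, with $\varepsilon_j$ as in Lemma \ref{lem:theta},
\[
\Lambda_j\zeta=1_{[0,m)}(j)\,g^j\zeta+\varepsilon_j-g^m\varepsilon_{j-m}.
\]
Omitting the second term changes the sequence $(\langle x_R\Lambda_j\zeta,\Lambda_j\zeta\rangle)_j$ by at most $C\sum_j(\|x_R\varepsilon_j\|+\|x_R^*\varepsilon_j\|)$ in $l^1$-norm, uniformly in $m$. This is small for large $R$, which we now fix. Omitting also the third term changes the entry with $j=m+l$ by at most
\[
C\|\varepsilon_l\|\,\|g^{*m'}x_Rg^{m'}\|,\qquad m'=\max\{0,m-|l|\}.
\]
By \eqref{eq:gV} and the hypothesis, $\|g^{*m}x_Rg^m\|\to0$. So the sum over $l$ tends to $0$ as $m\to\infty$, by dominated convergence. What remains of $a_j$ and $b_j$ is $A_{jj}(x_R)$ and $B_{jj}(x_R)$ for $0\le j<m$, and $0$ for other $j$. This proves \eqref{eq:l1}.

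Let $F=(f(\Lambda_{-u}^*x_R\Lambda_{-v}))_{u,v\in\Z}$. For each finitely supported scalar matrix $T$,
\[
\Big\|\sum_{u,v}T_{uv}\Lambda_{-u}^*x_R\Lambda_{-v}\Big\|\le\|T\|\,\|x_R\|\,\Big\|\sum_j\Lambda_j^*\Lambda_j\Big\|.
\]
By duality, $\|F\|_1\le C\|f|_\cN\|$. Comparing degrees shows that $\langle x_R\Lambda_{t-v}\zeta_i,\Lambda_{s-u}\zeta_i\rangle=0$ unless $t-v=s-u$. Hence
\[
F_{uv}=\sum_j\big(a_jX_{u+j,v+j}+b_jX'_{u+j,v+j}\big).
\]
By \eqref{eq:l1}, $F$ differs from a translate of $X$ by at most $\frac14(\|X\|_1+\|X'\|_1)$ in trace norm.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The upper estimates}\label{sec:upper}
Put $T_j=\id$ for $j\le0$, and $T_{2j}=\rho^j$, $T_{2j-1}=\rho^{j-1}\circ\epsilon$ for $j\ge1$. Let $a\in\A(n)$ and $j\ge0$. By Lemma \ref{lem:cut}, $P_s(T_j-T_{j+1})(a)P_t=0$ unless $s+t-j=n$. Also $P_sT_j(a)P_t=0$ for $j>2\min(s,t)$. So if $\phi$ converges to $c$, then for all $a\in\A_0$
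\begin{align*}
P_sM_\phi(a)P_t&=\sum_{j=0}^{2\min(s,t)}\phi(s+t-j)P_s(T_j-T_{j+1})(a)P_t\\
&=cP_saP_t+\sum_{j=-\infty}^{2\min(s,t)}d(s+t-j)P_sT_j(a)P_t.
\end{align*}
Define $\Phi_j(x)=q_1T_{2j}(x)q_1$ for $j\in\Z$, and
\[
\Psi_j(x)=\begin{cases}(1-\theta)q_1xq_1,&j\le1,\\ q_1\rho^{j-1}\big(\epsilon(x)-\theta QxQ\big)q_1,&j\ge2.\end{cases}
\]
These maps are completely positive. For $\Psi_j$ with $j\geq2$ and $N<\infty$ this follows from the definition of $\rho$ and the identity
\begin{equation}\label{eq:cp}
q_l^\perp\big(\epsilon(x)-\theta QxQ\big)q_l^\perp=\frac\theta2\sum_{i,i'\ne l}(q_i-q_{i'})x(q_i-q_{i'}).
\end{equation}
Evaluating at $1$ gives $\|\Phi_j\|\le1$ and $\|\Psi_j\|\le1-\theta$. For $j\le\min(s,t)$ we have
\[
P_sq_1T_{2j-1}(x)q_1P_t=P_s\big(\Psi_j(x)+\theta\Phi_{j-1}(x)\big)P_t.
\]
Substituting this above, we find that $P_sq_1(M_\phi(a)-ca)q_1P_t$ equals
\begin{equation}\label{eq:dec}
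\sum_j(h_\theta)_{s-j,t-j}P_s\Phi_j(a)P_t+\sum_jk_{s-j,t-j}P_s\Psi_j(a)P_t.
\end{equation}
The second sum vanishes if $N=2$. Lemmas \ref{lem:cb} and \ref{lem:move} now give $\|M_\phi\|_{cb}\le\|\phi\|_N$.

Suppose that $N=2$ and $\A_2$ is Bernoulli. Then $q_2\rho(a)q_2=q_2U_2^raU_2^rq_2=q_2aq_2$ for $a\in\A$. For even $j\ge2$, the $j$-th letter from the right of a tensor in $q_1H$ lies in $\mathring H_2$. Therefore $P_s\Phi_j(a)P_t=P_s\Phi_{j-1}(a)P_t$ for all even $j\le\min(s,t)$, and \eqref{eq:dec} becomes
\[
\sum_{j\text{ odd}}(h_1+\tau(h_1))_{s-j,t-j}P_s\Phi_j(a)P_t.
\]
Thus $\|M_\phi\|_{cb}\le\|h_1+\tau(h_1)\|_1+|c|$. By Lemma \ref{lem:classes}, we have proved that the conditions in (1), (3) and (4) of Theorem \ref{thm:class} are sufficient.

\subsection{The case of equality}
For $\chi=1_{\{0,1\}}$ we have $\|k\|_1=1$, and the non-zero corner of $h_\theta$ is $\left(\begin{smallmatrix}0&1\\1&\theta\end{smallmatrix}\right)$. Hence $\|\chi\|_N=\sqrt{4+\theta^2}+1-\theta$, and (a) implies (b) in Theorem \ref{thm:norm}. Since $\|\chi\|_N<3=\|\chi\|_\cC$ for finite $N$, the last assertion of that theorem follows from the others.

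\begin{proof}[Proof of (c)$\Rightarrow$(a)]
As in \cite{HR}, we test $M_\phi$ on approximate isometries. Let $0<\delta<\frac12$. We choose disjoint finite sets $I_1,\dots,I_n\subset I$ and put $\sigma_r=\sum_{i\in I_r}m_i(\delta)$. If $N<\infty$, we take all $N$ singletons, so that $\sigma_r=1$. If $N=\infty$, we arrange that $n\ge1/\delta$ and $\sigma_r\ge1/\delta$.

Let $(w_j)_{j\in J_r}$ be the disjoint union over $i\in I_r$ of the families from Lemma \ref{lem:w}. On a sufficiently large Hilbert space $K$ choose projections $e_1,\dots,e_n$ with sum $1$, and operators $v_j$, such that
\begin{equation}\label{eq:CK}
e_rv_j=v_j,\qquad v_j^*v_{j'}=\delta_{jj'}(1-e_r)\qquad(j\in J_r,\text{ all }j').
\end{equation}
In $\M\bar\otimes B(K)$ put
\[
g_r=\frac1{\sqrt{(n-1)\sigma_r}}\sum_{j\in J_r}w_j\otimes v_j,\qquad\Pi=\sum_jw_jw_j^*\otimes v_jv_j^*,
\]
and $g=\sum_rg_r$, $\Gamma=\sum_{r\ne r'}g_rg_{r'}^*$. Then $\Pi$ is a projection and $\Pi g=g$. The $g_r$ have orthogonal ranges, and
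\[
g_r^*g_r=\Big(\frac1{\sigma_r}\sum_{i\in I_r}(1-z_i(\delta))\Big)\otimes\frac{1-e_r}{n-1}.
\]
If $N<\infty$, then $g^*g=1$ and $\sum_rg_rg_r^*=\theta\Pi$. If $N=\infty$, we use Voiculescu's inequality \cite{Vo}
\[
\Big\|\sum_ia_i\Big\|\le\max_i\|a_i\|+2\Big(\sum_i\omega_i(a_i^2)\Big)^{1/2}
\]
for self-adjoint centered $a_i\in\M_i$. It shows that the first tensor factor of $g_r^*g_r$ is within $3\sqrt\delta$ of $1$. In both cases, as $\delta\to0$,
\[
g^*g=1+o(1),\qquad gg^*=\theta\Pi+\Gamma+o(1).
\]

Replacing $w_j$ in $g$, and $w_jw_j^*$ in $\Pi$, by their centered parts changes $\Pi$ by at most $\delta$, and $g$ by at most $\sqrt\delta$, since $|\omega(w_j)|^2\le\delta\,\omega(w_j^*w_j)$. It changes $\Gamma=gg^*-\sum_re_rgg^*e_r$ by $o(1)$. By \eqref{eq:CK}, after this replacement $g^s$, $g^s\Pi g^{*t}$ and $g^s\Gamma g^{*t}$ are $\sigma$-weak limits of combinations of reduced words of lengths $s$, $s+t+1$ and $s+t+2$, respectively. By Proposition \ref{prop:normal}, $M_\phi\otimes\id$ multiplies them by the corresponding values of $\phi$.

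Let $\delta$ run through a null sequence, and pass to the C*-algebra of bounded sequences modulo null sequences. There $g$ is an isometry, and it is not unitary since $gg^*\le\Pi\ne1$. So there is a state $\kappa$ with $\kappa(g)=1$. It satisfies $\kappa(g^sxg^{*t})=\kappa(x)$, $\kappa(\Pi)=1$ and $\kappa(\Gamma)=1-\theta$. For $f=\kappa\circ(M_\phi\otimes\id)$ we get $f(g^s\Pi g^{*t})=\phi(s+t+1)$ and
\[
f(g^sg^{*t})=\begin{cases}\phi(s+t),&st=0,\\ \theta\phi(s+t-1)+(1-\theta)\phi(s+t),&st\ne0.\end{cases}
\]
If $X,X'$ are $L\times L$ contractions and $|\lambda|=1$, then
\[
x=\sum_{0\le s,t<L}g^s\big(X_{st}(1-\Pi)+X'_{st}(\Pi-gg^*)\big)g^{*t}+\lambda g^Lg^{*L}
\]
is an orthogonal sum of three contractions, and
\[
f(x)=\sum_{0\le s,t<L}\big(X_{st}(h_\theta)_{st}+(1-\theta)X'_{st}k_{st}\big)+\lambda f(g^Lg^{*L}).
\]
Optimizing over $X,X',\lambda$ and letting $L\to\infty$ gives $\|\phi\|_N\le\|f\|\le\|M_\phi\|_{cb}$.
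\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
By (b), there is a sequence of self-adjoint contractions $a$ in matrix algebras over $\A_0$, and of unit vectors $\xi$, with $\langle M_\chi(a)\xi,\xi\rangle\to\|\chi\|_N$. We suppress the sequence index and the matrix leg. By Lemma \ref{lem:move} we may assume $P_0\xi=P_1\xi=0$.

In $H\otimes H$ put $\eta_0=\Omega\otimes\xi$, and let $\eta_1$ be $\xi$ with its first letter moved to the first leg. These vectors are orthonormal. Operators on $H$ act on the first leg unless otherwise indicated. We have
\[
\langle M_\chi(a)\xi,\xi\rangle=\langle a\eta_0,\eta_1\rangle+\langle a\eta_1,\eta_0\rangle+\langle\epsilon(a)\eta_1,\eta_1\rangle.
\]
Indeed, this is clear on $\A(0)$, the three terms correspond to $a^+,a^-,a^0$ on $\A(1)$, and they vanish on longer words. Equivalently,
\[
\langle M_\chi(a)\xi,\xi\rangle=\sum_{s,t\le1}(h_\theta)_{st}\langle a\eta_t,\eta_s\rangle+\Psi(a),\qquad\Psi(x)=\langle(\epsilon(x)-\theta x)\eta_1,\eta_1\rangle.
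\]
If $N=\infty$, then $\Psi(x)=\sum_i\langle xq_i\eta_1,q_i\eta_1\rangle$. If $N<\infty$, put $\eta_{il}=(q_i\otimes p_l)\eta_1$. Then $\eta_{ii}=0$, and by \eqref{eq:cp}
\[
\Psi(x)=\frac\theta2\sum_l\sum_{i,i'\ne l}\langle x(\eta_{il}-\eta_{i'l}),\eta_{il}-\eta_{i'l}\rangle.
\]
So $\Psi$ is positive, of norm $1-\theta$. The matrix $h_\theta$ has one positive and one negative eigenvalue. Let $\eta_\pm$ be the combinations of $\eta_0,\eta_1$ given by the corresponding real unit eigenvectors. Convergence to $\|\chi\|_N$ forces
\begin{equation}\label{eq:extremal}
\|a\eta_\pm\mp\eta_\pm\|\to0,\qquad\Psi((1-a)^2)\le2\Psi(1-a)\to0.
\end{equation}
If $R$ is a fixed operator on $H\otimes H$ commuting with $\A$, it follows that $\langle R\eta_\pm,\eta_\mp\rangle\to0$. So the matrix $R_{st}=\langle R\eta_t,\eta_s\rangle$ asymptotically commutes with $h_\theta$, that is,
\begin{equation}\label{eq:comm}
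R_{10}-R_{01}\to0,\qquad R_{11}-R_{00}-\theta R_{10}\to0.
\end{equation}

Fix $\delta$, and put $z_i=z_i(\delta)$, $\zeta_i=z_i^rq_i\eta_1$ and $\nu_i=\|q_i\eta_1\|^2=\|p_i\xi\|^2$. Let $\gamma$ run through an orthonormal basis of $z_iH_i$, which has at most $2\delta^{-2}$ elements. The map $y\Omega_i\mapsto y\gamma$, extended by $0$, is an operator $b_\gamma\in\M_i'$ of norm at most $\delta^{-1/2}$. Let $\ell_\gamma$ be the contraction on $H$ which vanishes on $p_i^\perp H$ and sends $\gamma'\otimes\xi'\in p_iH$ to $\langle\gamma',\gamma\rangle\xi'$. Then $R_i=\sum_\gamma b_\gamma^r\otimes\ell_\gamma$ commutes with $\A$, and
\begin{equation}\label{eq:Ri}
R_i\eta_0=\zeta_i,\qquad R_i\eta_1\perp H_i\otimes H,\qquad\sum_iR_i^*R_i\le4\delta^{-5}.
\end{equation}
The last estimate holds because $R_i=R_i(1\otimes p_i)$.

\emph{Suppose $N<\infty$.} By \eqref{eq:extremal}, the vector $\eta_{il}-\eta_{i'l}$, $i,i'\ne l$, is asymptotically fixed by $a$, hence asymptotically orthogonal to $\eta_-$. It is orthogonal to $\eta_0$, and so asymptotically orthogonal to $\eta_1$. This means that $\|\eta_{il}\|^2-\|\eta_{i'l}\|^2\to0$. Taking $R=1\otimes p_l$ in \eqref{eq:comm} gives $\sum_i\|\eta_{il}\|^2-\nu_l\to0$. Thus $\|\eta_{il}\|^2=\theta\nu_l+o(1)$ for $i\ne l$. Summing over $l$ yields $\nu_i=\theta(1-\nu_i)+o(1)$, so $\nu_i\to1/N$.

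Taking $R=R_i$ in \eqref{eq:comm} gives $\|\zeta_i\|^2\to0$. For $R=z_i^r$ we therefore have
\[
R_{00}=\omega_i(z_i),\qquad R_{10}\to0,\qquad R_{11}=\omega_i(z_i)(1-\nu_i)+o(1).
\]
Now \eqref{eq:comm} shows that $\omega_i(z_i)=0$ for all $i$, which is (c).

\emph{Suppose $N=\infty$.} Here \eqref{eq:extremal} gives $\|a\eta_0-\eta_1\|\to0$ and $\sum_i\|(1-a)q_i\eta_1\|^2\to0$. For each fixed $i$,
\[
\nu_i=\langle a\eta_0,q_i\eta_1\rangle+o(1)=\langle\eta_0,q_i\eta_1\rangle+o(1)=o(1).
\]
By \eqref{eq:Ri} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_i\|\zeta_i\|^2=\sum_i\langle R_i\eta_0,q_i\eta_1\rangle&=\sum_i\langle R_ia\eta_0,q_i\eta_1\rangle+o(1)\\
&=\sum_i\langle R_i\eta_1,q_i\eta_1\rangle+o(1)=o(1).
\end{align*}
The projection $1-z_i^r$ commutes with $a$ and with the projection $P_0+q_iP_1$ onto $H_i$, and $\|(1-z_i^r)P_0\|^2=m_i(\delta)$. Hence $\|(1-z_i^r)q_iP_1a\eta_0\|^2\le4m_i(\delta)$. Altogether, for each finite $F\subset I$,
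\[
1=\Big(\sum_{i\notin F}\|(1-z_i^r)q_i\eta_1\|^2\Big)^{1/2}+o(1)\le2\Big(\sum_{i\notin F}m_i(\delta)\Big)^{1/2}+o(1).
\]
So $\sum_im_i(\delta)=\infty$. This completes the proof of Theorem \ref{thm:norm}.
\end{proof}

\subsection{Necessity of the Hankel conditions}\label{sec:converse}
It remains to prove necessity in (1), (3) and (4) of Theorem \ref{thm:class}. After passing to a subfamily and relabelling, either $N=3$ and $\A_1$ is not Bernoulli, or $N=2$ and $\dim\A_1\ge3$. From now on $H_i$ is the GNS-space itself.

\begin{lemma}\label{lem:letters}
There are disjoint finite sets $J_i$ and elements $a_j\in\mathring\A_i$, $j\in J_i$, with the following properties.
\begin{enumerate}[(i)]
\item The vectors $a_j\Omega$ are orthogonal, and the numbers $\pi_j=\|a_j\Omega\|^2$ satisfy $\sum_{j\in J_i}\pi_j=\theta$.
\item The numbers $\mu_i=\|(\omega_i(a_ja_{j'}^*))_{j,j'\in J_i}\|$ satisfy $\mu_i\mu_{i'}<1$ for $i\ne i'$.
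\item If $\A_i$ is not Bernoulli, then $\sum_{j\in J_i}\omega_i(a_j^*y_ia_j)=\theta$ for some $y_i\in\mathring\A_i$. If it is Bernoulli, then $J_i$ is a singleton.
\item Either $\pi_j<1$ for all $j\in J_1$, or else $N=2$, $y_1=y_1^0$ and $a_j=a_j^+$ for $j\in J_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with one self-adjoint element for each $i$, normalized as in (i), so that $\mu_i=\theta$. If $N=2$, change the choice for $i=1$ as follows. If $\dim H_1\ge3$, take two self-adjoint elements for which the vectors $a_j\Omega$ are linearly independent. Their Gram matrix, normalized to have trace $1$, has rank $2$, so $\mu_1<1$. If $\dim H_1=2$, then $\A_1=M_2(\C)$ with $\omega_1(x)=x_{00}$. Take the single matrix unit $e_{10}$, and $y_1=e_{11}$. Then $\mu_1=0$ and the second alternative in (iv) holds. This last choice will not be modified.

Suppose that $\omega_i(a^*ya)=0$ for all $a,y\in\mathring\A_i$. Then each $x\in\A_i$ compresses to $\omega_i(x)1$ on $\mathring H_i$. For self-adjoint $y\in\mathring\A_i$ with $\|y\Omega_i\|=1$, the compression of $y^2$ is both $1$ and the projection onto $\C y\Omega_i$. Hence $\dim H_i=2$ and $y^2=1$. As $M_2(\C)$ does not have the assumed property, $\A_i$ is Bernoulli.

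So for a factor which is not Bernoulli, an arbitrarily small perturbation of one $a_j$ makes $\sum_{j\in J_i}\omega_i(a_j^*ya_j)\ne0$ for some $y\in\mathring\A_i$. Renormalize, and apply a scalar unitary matrix to $(a_j)_{j\in J_i}$ to diagonalize the Gram matrix. This preserves (ii) and the rank of the Gram matrix, so (i)--(iv) hold.
\end{proof}

Let $\cD$ be the universal C*-algebra generated by projections $e_1,\dots,e_N$ with sum $1$ and elements $v_j$ satisfying \eqref{eq:CK} for these sets $J_i$. The unital completely positive map $\cE(b)=\sum_j\pi_jv_j^*bv_j$ commutes with the gauge action $v_j\mapsto zv_j$, $e_i\mapsto e_i$. By the Markov--Kakutani theorem, some state $\psi$ is invariant under both. We have $\cE(e_i)=\theta(1-e_i)$, and $\cE(e_ibe_{i'})=0$ for $i\ne i'$. Therefore
\begin{equation}\label{eq:psi}
\psi(e_i)=1/N,\qquad\psi(e_ibe_{i'})=0\quad(i\ne i').
\end{equation}
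Let $\cD$ act on the GNS-space $(K,\xi_\psi)$ of $\psi$. Put $\cH=H\otimes K$ and $\cN=(\A\otimes\cD)''$, and let $W_z$ be the unitaries on the second leg which implement the gauge action and fix $\xi_\psi$. We identify $b\in\cD$ with $1\otimes b$, and say that the elements of the algebraic tensor product $\A(n)\otimes\cD$ have \emph{length} $n$. Set
\[
g_i=\sum_{j\in J_i}a_j\otimes v_j,\qquad g=\sum_ig_i,\qquad E=P_0\otimes1+\sum_ip_i\otimes e_i.
\]

\begin{lemma}
The pair $(g,E)$ satisfies \eqref{eq:gE}, and $g^{*m}\to0$ strongly.
\end{lemma}

\begin{proof}
Write $g=g^++g^0+g^-$ by decomposing each $a_j$. The ranges of $g^+$ and $g^0$ lie in $E\cH$. Since $(p_i\otimes(1-e_i))E=0$, we have $g^0E=g^-E=0$. So $V=g^+E$, and
\begin{equation}\label{eq:V}
(g_i^+)^*V=\theta(1-e_i)E,\qquad V^*bV=E\cE(b)E\quad(b\in\cD).
\end{equation}
In particular $(g^+)^*V=V^*V=E$. Next, $(1-E)g^m=(1-E)(g^-)^m$. The non-zero products $g_{i_1}^-\cdots g_{i_m}^-$ have $i_l\neq i_{l+1}$, and they have mutually orthogonal ranges and mutually orthogonal supports. Moreover
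\[
g_i^-(g_i^-)^*=\sum_{j,j'\in J_i}\omega_i(a_ja_{j'}^*)\,p_i^\perp\otimes v_jv_{j'}^*\le\mu_i.
\]
Thus Lemma \ref{lem:letters}(ii) gives \eqref{eq:gE}. As $V$ raises the length of tensors, $V^{*m}\to0$ strongly, and \eqref{eq:gV} gives the last assertion.
\end{proof}

The vectors $\alpha=\Omega\otimes\xi_\psi$, $g_i\alpha$ and $e_i\alpha$ are admissible. Let $A_{st},B_{st}$ be the functionals of Lemma \ref{lem:trace} for $\zeta_0=\alpha$ and $\zeta_i=g_i\alpha$, $1\le i\le N$.

\begin{lemma}\label{lem:f}
If $x$ has length $n$, there are numbers $\kappa_l(x)$, $l\in\Z$, vanishing for $|l|>n$, such that
\begin{equation}\label{eq:step}
A_{st}(x)=1_{\{s+t\ge n\}}\kappa_{s-t}(x),\qquad B_{st}(x)=1_{\{s+t+1\ge n\}}\kappa_{s-t}(x).
\end{equation}
If $\phi$ decays exponentially, then $f=\sum_{s,t}(h_{st}A_{st}+k_{st}B_{st})$ satisfies $\|f|_\cN\|\le\|M_\phi\|_{cb}$.
\end{lemma}

\begin{proof}
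We have $g^t\alpha=\sum_ua_u\Omega\otimes v_u\xi_\psi$. Here $u=(u_1,\dots,u_t)$ runs through the sequences in which neighbours belong to different sets $J_i$, and $a_u,v_u$ denote the corresponding products. From this formula, and $\psi\circ\cE=\psi$, we get
\[
A_{s+1,t+1}(\epsilon(a)\otimes b)=B_{st}(a\otimes b),\qquad A_{s+1,t+1}(\rho(a)\otimes b)=A_{st}(a\otimes b),
\]
while $A_{st}(\epsilon(a)\otimes b)=0$ if $st=0$. By Lemma \ref{lem:cut}, $A_{st}(x)=B_{s-1,t-1}(x)$ unless $s+t=n$, and $B_{st}(x)=A_{st}(x)$ unless $s+t+1=n$. Induction along each diagonal gives \eqref{eq:step}.

The vectors $g^t\alpha$ are orthonormal. Hence, on the algebraic tensor product $\A_0\otimes\cD$,
\[
\kappa=\sum_l\kappa_l=\lim_{L\to\infty}\frac1L\sum_{0\le s,t<L}A_{st}
\]
is a limit of vector states. For $x$ of length $n$, \eqref{eq:step} gives $f(x)=\kappa(x)\sum_{m\ge n}d(m)=\phi(n)\kappa(x)$. So $f=\kappa\circ(M_\phi\otimes\id)$ on this algebra. Since $f$ is normal, Kaplansky's theorem finishes the proof.
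\end{proof}

For $R\ge1$ define
\[
y_{i,R}=g^R(y_i\otimes e_i)g^{*R},\qquad\Gamma_R=g^R\Big(\sum_{i\ne i'}g_ig_{i'}^*\Big)g^{*R},
\]
the first when $\A_i$ is not Bernoulli and the second when $N=3$. They have degree $0$ and lengths $2R+1$ and $2R+2$. They are uniformly bounded, and they and their adjoints tend to $0$ strongly as $R\to\infty$.

\begin{lemma}\label{lem:limit}
For fixed $R$ and $m\to\infty$ we have, in norm,
\[
V^{*m}y_{i,R}V^m=\cE^{m-R}(e_i)E+o(1),\qquad V^{*m}\Gamma_RV^m=\tfrac12E+o(1).
\]
In particular $\kappa_0(y_{i,R})=1/N$ and $\kappa_0(\Gamma_R)=\frac12$.
\end{lemma}

\begin{proof}
Expand by \eqref{eq:wick}. The terms which preserve the length of tensors add up to $(g^+)^Rw(g^+)^{*R}$, where $w=y_i^0\otimes e_i$, respectively $w=\sum_{i\ne i'}g_i^+(g_{i'}^+)^*$. They contribute $V^{*(m-R)}wV^{m-R}$. By Lemma \ref{lem:letters}(iii) and \eqref{eq:V}, $V^*wV$ equals $\theta(1-e_i)E=\cE(e_i)E$, respectively $\frac14\sum_{i\ne i'}(1-e_i)(1-e_{i'})E=\frac12E$. This gives the main terms.

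Each of the finitely many other terms has the form $w'\otimes b$. Here $w'$ replaces $t$ letters by $s\ne t$ letters, and $b$ is a product $v_ue_iv_{u'}^*$ or $v_uv_{u'}^*$ with sequences $u,u'$ of the same length $l_0$. We have
\[
V^{*m}(w'\otimes b)V^m=E\Big(\sum_{|u|=|u'|=m}(a_u^+)^*w'a_{u'}^+\otimes v_u^*bv_{u'}\Big)E,
\]
where $a_u^+=a_{u_1}^+\cdots a_{u_m}^+$. The second tensor factor vanishes unless $u_l=u'_l$ for $l>l_0$. By Lemma \ref{lem:letters}(i), the first vanishes unless $u_{s+l}=u'_{t+l}$ for $1\le l\le m-\max(s,t)$. Since $s\ne t$, these conditions determine $u,u'$ from a bounded number of initial entries. So the number of non-zero summands is bounded in $m$. Each has norm at most $\|w'\|\max_u\pi_{u_1}\cdots\pi_{u_m}$. This tends to $0$ under the first alternative of Lemma \ref{lem:letters}(iv).

Under the second alternative, the expansion of $y_{1,R}$ has no other terms. In $y_{2,R}$ the letter $y_2$ has neighbours $a_j^+$ and $(a_j^+)^*$, $j\in J_1$, so $y_{2,R}=(g^+)^R(y_2\otimes e_2)(g^+)^{*R}$. Here $y_2^\pm$ contribute nothing, because $e_2V=(p_2\otimes e_2)V$.

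The last assertion follows from $\kappa_0(x)=\lim_m\langle V^{*m}xV^m\alpha,\alpha\rangle$ and \eqref{eq:psi}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:class}]
Suppose first that $\phi$ decays exponentially, and let $f$ be as in Lemma \ref{lem:f}. The constants below do not depend on $\phi$.

\emph{Case (1).} Here $\cE^m(e_1)\to\frac13$. Put $x_R=2\Gamma_{R-1}-3y_{1,R}$. The two terms have lengths $2R$ and $2R+1$, so by Lemma \ref{lem:limit} and \eqref{eq:step} the hypotheses of Lemma \ref{lem:trace} hold. Since $k=S^*h$, that lemma gives
\[
\|h\|_1\le C\|M_\phi\|_{cb}.
\]

\emph{Case (3).} For $N=2$ we have $g_1\alpha=ge_2\alpha$ and $g_2\alpha=ge_1\alpha$. By \eqref{eq:psi}, $\cN e_1\alpha\perp\cN e_2\alpha$. Hence $B_{st}=A_{s+1,t+1}$ and $f=\sum_{s,t}(h_1)_{st}A_{st}$ on $\cN$. Put $x_R=\sum_{i=1}^2(y_{i,R-1}-y_{i,R})$. By Lemma \ref{lem:limit} and \eqref{eq:step}, Lemma \ref{lem:trace} applies with $n=0$ and $X'=0$, and gives
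\[
\|h_1\|_1\le C\|M_\phi\|_{cb}.
\]

\emph{Case (4).} Now $J_2=\{j\}$, and $a_j$ is a unitary in the abelian algebra $\A_2$. We have $ge_1\alpha=a_j^r\Omega\otimes v_j\xi_\psi$, where $a_j^r\in\M'$, and $\psi(v_j^*bv_j)=\psi(\cE(e_2be_2))=\psi(e_2be_2)$. So $ge_1\alpha$ and $e_2\alpha$ define the same vector functional on $\cN$. With $A'_{st}(x)=\langle xg^te_1\alpha,g^se_1\alpha\rangle$ we obtain, on $\cN$,
\[
A_{st}=A'_{st}+A'_{s+1,t+1},\qquad f=\sum_{s,t}(h_1+\tau(h_1))_{st}A'_{st}.
\]
Put $x_R=2(y_{1,R-2}-y_{1,R})$. As $\cE^2(e_1)=e_1$, Lemma \ref{lem:limit} gives $\|V^{*m}x_RV^m\|\to0$. By \eqref{eq:step}, $A_{ll}(x_R)=\delta_{l,R-1}+\delta_{lR}$. Since $A'_{00}(x_R)=0$, induction yields $A'_{ll}(x_R)=\delta_{lR}$. Lemma \ref{lem:trace} with $n=0$ and $\zeta_0=e_1\alpha$ gives
\[
\|h_1+\tau(h_1)\|_1\le C\|M_\phi\|_{cb}.
\]

Finally, let $\phi$ be any function with $\|M_\phi\|_{cb}<\infty$. It is bounded, since no $\A(n)$ is zero. For $0<r<1$ the function $n\mapsto r^n$ has $\cC$-norm $1$. Thus $r^n\phi(n)$ decays exponentially, and its multiplier has completely bounded norm at most $\|M_\phi\|_{cb}$. Apply the above estimates to this function and let $r\to1$. The trace norm is lower semicontinuous under entrywise convergence, so the estimates hold for $\phi$. Lemma \ref{lem:classes} completes the proof.
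\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The four classes}
For $|z|=1$ let
\[
\phi_z(n)=\frac{z^n}{n+1}=\int_0^1(rz)^n\,dr.
\]
Clearly $\phi_z\in\cQ$. The Hankel matrix defining $\cC^{(m)}$ has trace norm $|1-r^mz^m|/(1-r^2)$ for the function $(rz)^n$, so $\phi_z\in\cC^{(m)}$ if $z^m=1$. If $z^m\ne1$, then $\sum_n|\phi_z(n)-\phi_z(n+m)|=\infty$, and $\phi_z\notin\cC^{(m)}$. As also $(-1)^n\in\cC^{(2)}\setminus\cQ$, the four classes are distinct.

In particular, $(-1)^n/(n+1)$ is not in $\cC$, but gives a completely bounded multiplier on every free product of two algebras. For $z=\sqrt{-1}$, the function $\phi_z$ of the block length is a Herz--Schur multiplier on $\mathrm{PSL}_2(\Z)=\Z_3*\Z_2$, but not on $\Z_3*\Z_3$.

\subsection{Free products of groups}
Let $\A_i=C_r^*(G_i)$ with its canonical trace. If $G_i$ is infinite, then $\M_i$ is diffuse and $m_i(\delta)=1$. If $G_i$ is finite, the traces of the minimal projections lie between $|G_i|^{-1}$ and $|G_i|^{-1/2}$. So $m_i(\delta)=0$ when $|G_i|\le\delta^{-1}$, and $m_i(\delta)=1$ when $|G_i|>\delta^{-2}$. Consequently, \eqref{eq:HM} is an equality for all $\phi$ if and only if, for every $n$, infinitely many of the groups have at least $n$ elements.

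\subsection{Other states}
If every $\M_i$ is diffuse, or is some $B(H_i)$ with a vector state, then $\|M_\phi\|_{cb}=\|\phi\|_N$. For the free product of infinitely many copies of one pair $(\A_1,\omega_1)$, the estimate \eqref{eq:HM} is an equality for all $\phi$ except when $\A_1$ is finite-dimensional and $\omega_1$ is faithful.

Finally, let $\A_i=\C^2$ with the state $(t_i,1-t_i)$, where $0<t_i\le\frac12$ and $i\in\mathbb N$. Then \eqref{eq:HM} is an equality for all $\phi$ if and only if
\[
\sum_{i:\,t_i<\delta}t_i=\infty\qquad\text{for every }\delta>0.
\]
This holds for $t_i=1/(i+1)$, and fails both for $t_i=1/(i+1)^2$ and for constant $t_i$.

\begin{thebibliography}{99}
\bibitem{Ba} C.~Badea, \emph{Operators near completely polynomially dominated ones and similarity problems}, J. Operator Theory \textbf{49} (2003), 3--23.
\bibitem{De} S.~Deprez, \emph{Radial multipliers on arbitrary amalgamated free products of finite von Neumann algebras}, arXiv:1310.7880.
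\bibitem{HM} U.~Haagerup and S.~M\"oller, \emph{Radial multipliers on reduced free products of operator algebras}, J. Funct. Anal. \textbf{263} (2012), 2507--2528; arXiv:1201.0609.
\bibitem{HSS} U.~Haagerup, T.~Steenstrup and R.~Szwarc, \emph{Schur multipliers and spherical functions on homogeneous trees}, Internat. J. Math. \textbf{21} (2010), 1337--1382.
\bibitem{Ho} J.~A.~R. Holbrook, \emph{Operators similar to contractions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 163--168.
\bibitem{HR} C.~Houdayer and \'E.~Ricard, \emph{Approximation properties and absence of Cartan subalgebra for free Araki--Woods factors}, Adv. Math. \textbf{228} (2011), 764--802.
\bibitem{Mo} S.~M\"oller, \emph{Radial multipliers on amalgamated free products of $II_1$-factors}, arXiv:1306.5540.
\bibitem{RX} \'E.~Ricard and Q.~Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. \textbf{599} (2006), 27--59.
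\bibitem{Vo} D.~Voiculescu, \emph{A strengthened asymptotic freeness result for random matrices with applications to free entropy}, Internat. Math. Res. Notices (1998), no.~1, 41--63.
\bibitem{VDN} D.~Voiculescu, K.~Dykema and A.~Nica, \emph{Free random variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.
\bibitem{Wy} J.~Wysocza\'nski, \emph{A characterization of radial Herz--Schur multipliers on free products of discrete groups}, J. Funct. Anal. \textbf{129} (1995), 268--292.
\end{thebibliography}
\end{document}
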